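\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}^1}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\F}{{\mathcal F}}
\begin{document}

\title{Linearly dependent powers of real forms with non-crossing roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How few $d$-th powers of pairwise non-proportional binary forms of degree $k$ can be linearly dependent? For $k=1$ the answer is $d+2$; for $k\ge2$, the classical lower bound has order $\sqrt d$. We show that the answer is exactly $d+2$ for all $k$ and $d$ if the forms have real roots and no two of them cross. This follows from a sharp $abc$-type inequality which does not involve the number of roots: if $r$ non-crossing forms of degree $N$ with no common factor sum to zero, and no proper subsum vanishes, then $N\le 2r-4$. For real quadratic forms, the hypothesis is just that no resultant is negative. The proofs count sign changes on a plabic tiling.
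\end{abstract}

\maketitle

\section{Introduction}

Write $H_k(\rr^2)$ for the space of real binary forms of degree $k\ge 1$. Following Reznick \cite{Re}, call a set $\F=\{f_1,\dots,f_r\}$ of non-zero forms {\it honest} if no two of its members are proportional, and put $\F^d=\{f_1^d,\dots,f_r^d\}$. Our model is a classical consequence of the Vandermonde determinant.

\begin{theorem}\label{T:lin}
The $d$-th powers of an honest set of $r$ binary linear forms are dependent exactly when $r\ge d+2$.
\end{theorem}

Let $\Phi_k(d)$ be the least size of an honest set of complex binary forms of degree $k$ whose $d$-th powers are dependent. Reznick proved that $\Phi_2(d)\le\lfloor d/2\rfloor+2$ for $d\ge4$. He conjectured that $\Phi_k(d)$ is within a constant of $\min_{1\le i\le k}(d/i+i)$, and so grows linearly in $d$ when $k$ is fixed. The lower bounds of Newman and Slater \cite{NS} and of Hayman \cite{H} come from Wronskians and have order $\sqrt d$.

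Reznick also asked what happens over $\rr$. Theorem \ref{T:lin} does not survive there either. With $\theta_j=\frac{j\pi}{s+1}$, he observed that
\begin{equation}\label{E:real}
\sum_{j=0}^s\bigl((x^2-y^2)\cos\theta_j+2xy\sin\theta_j\bigr)^{2s}
=\frac{s+1}{4^s}\binom{2s}{s}(x^2+y^2)^{2s},
\end{equation}
which has only $d/2+2$ terms for $d=2s$. The roots of any two of the quadratics on the left interlace. We shall see that such interlacing is unavoidable.

\begin{definition}
A binary form is {\it split} if it is a product of real linear forms. Two split forms $p,q$ of the same degree {\it cross} if there are points $s_1,s_2,s_3,s_4$, in cyclic order on $\RP$, such that $p/q$ has zeros at $s_1,s_3$ and poles at $s_2,s_4$. A set of forms is {\it non-crossing} if each member is either split or a constant times a power of a definite quadratic form, and no two split members cross.
\end{definition}

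Here are our results.

\begin{theorem}[Main Theorem]\label{MT}
\
\begin{enumerate}
\item Suppose that $\{p_1,\dots,p_r\}\subset H_N(\rr^2)$ is honest and non-crossing, and has no common factor. If $p_1+\dots+p_r=0$ and no proper subsum vanishes, then
\[
N\le 2r-4.
\]
\item For every $N$ there is such an identity with $r=\lceil N/2\rceil+2$.
\item If $\F\subset H_k(\rr^2)$ is honest and non-crossing, and $|\F|\le d+1$, then $\F^d$ is linearly independent. For every $k$ and $d$, this fails for some such $\F$ with $|\F|=d+2$.
\item The $d$-th powers of an honest set of at most $d+1$ real quadratic forms are independent if the forms are binary and no two have a negative resultant. The same is true of positive semidefinite forms in any number of variables.
\item A non-zero real linear combination of $r$ non-crossing split forms has at most $2r-2$ zeros, counted with multiplicity, on any open arc of $\RP$ which contains no root of these forms. This bound is attained for every $r$.
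\end{enumerate}
\end{theorem}

Thus Theorem \ref{T:lin} extends, with the same threshold, to non-crossing forms of every degree. We do {\it not} settle Reznick's conjecture, which concerns all complex forms, nor its real analogue for forms which cross.

The following kinds of sets are non-crossing.
\begin{enumerate}
\item[(a)] Split forms whose root sets have pairwise disjoint convex hulls, when $\RP$ is drawn as a circle.
\item[(b)] Monomials $x^ay^b(x+y)^c$ of a fixed degree.
\item[(c)] Shifted powers $(x-a_jy)^{e_j}y^{N-e_j}$.
\item[(d)] The ``windows'' $\prod_{i=1}^N(x-\tau_{j+i}y)$ of a non-decreasing sequence $(\tau_i)$.
\end{enumerate}
Powers of arbitrary linear forms and of arbitrary definite quadratic forms may be adjoined to any of these.

Part (1) should be compared with the bound $N\le\binom{r-1}{2}(M-2)$ of Brownawell and Masser \cite{BM} and Voloch \cite{V}, in which $M$ is the number of distinct roots of $p_1\cdots p_r$. Our bound is linear in $r$, and $M$ does not appear. Some hypothesis is needed for this. If $p$ and $q$ have strictly interlacing real roots, then $p+q$ is split, so there are three-term identities among split forms in every degree.

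Linear bounds were known in two special cases, where each ratio $p_i/p_j$ has at most three zeros and poles. For (b), Lebl and Peters \cite{LP}, extending \cite{DKR}, proved a sharp degree bound, and Avenda\~no \cite{Av} proved (5). For (c), Garc\'{\i}a-Marco and Koiran \cite{GK} proved a bound of the same shape as (1) by Birkhoff interpolation.

The paper is arranged as follows. In section two, we use a theorem of Oh, Postnikov and Speyer to place any non-crossing set of split forms among the vertices of a triangulated polygon. In section three, we spread a linear relation over this polygon and apply Euler's formula; this proves (1) for split forms, and the bound in (5). Section four brings in definite quadratics and completes the proof. Section five contains sources, consequences and open questions.

\section{A triangulation by monomials}

Fix $N\ge1$ and a finite set $T\subset\RP$ with $|T|\ge3$. A {\it monomial} is a split form of degree $N$ with all its roots in $T$, taken up to a constant factor. Two monomials are {\it adjacent} if their ratio has degree one. Let $\ell_a,\ell_b,\ell_c$ be linear forms with three different roots in $T$. A triple of monomials is {\it white} if it has the shape $\{h\ell_a,h\ell_b,h\ell_c\}$, and {\it black} if it has the shape $\{h/\ell_a,h/\ell_b,h/\ell_c\}$. A white triple satisfies a linear relation, unique up to a constant factor.

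A {\it chart} is a real affine coordinate $x$ on $\RP$ for which $\infty\notin T$. In a chart, $T=\{t_1<\dots<t_m\}$, and we identify a monomial with a monic polynomial $v=\prod_{t\in T}(x-t)^{e_v(t)}$. Put
\[
\pi(v)=\sum_{t\in T}e_v(t)\,(t,t^2)\in\rr^2 .
\]
These points lie in the convex polygon $P$ whose corners are the $\pi((x-t_i)^N)$. Two monomials $u,v$ cross exactly when $e_u-e_v$ alternates strictly in sign at four points of $T$.

\begin{lemma}\label{L:sep}
Suppose that no two of the monomials $u,v,v'$ cross.

(i) If $\pi(u)=\pi(v)$, then $u=v$.

(ii) If $v,v'$ are adjacent, then $\pi(u)$ is not an interior point of the segment from $\pi(v)$ to $\pi(v')$.
\end{lemma}

\begin{proof}
A non-zero function $\nu$ on $T$ with $\sum\nu(t)t^i=0$ for $i=0,1,2$ alternates at four points. Otherwise some polynomial of degree at most two would have the sign of $\nu$ wherever $\nu\ne0$, and could not be orthogonal to $\nu$. Taking $\nu=e_u-e_v$ proves (i).

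For (ii), write $v=h\cdot(x-a)$ and $v'=h\cdot(x-c)$, and suppose that $\pi(u)=\theta\pi(v)+(1-\theta)\pi(v')$ with $0<\theta<1$. Let
\[
\nu_0=e_u-e_v,\qquad \nu_1=e_u-e_{v'},\qquad \nu=\theta\nu_0+(1-\theta)\nu_1 .
\]
Then $\nu$ is not integer-valued, so it is non-zero and alternates at four points. The three functions agree off $\{a,c\}$. At $a$ and at $c$, the values of $\nu_0,\nu_1$ are the two integers next to the value of $\nu$, so each is zero or has the sign of $\nu$.

Neither $\nu_0$ nor $\nu_1$ alternates at four points. Hence {\it every} alternating quadruple for $\nu$ contains both $a$ and $c$, with $\nu_0$ vanishing at one of them and $\nu_1$ at the other. It follows that $(\nu(a),\nu(c))$ is $(1-\theta,\theta)$ or $(-\theta,\theta-1)$. At the other two points of the quadruple, $\nu$ has the opposite sign and $|\nu|\ge1$. Since $\sum\nu=0$, there is a further point $s$ at which $\nu$ has the sign of $\nu(a)$. One of $a,c$ can be replaced by $s$ without destroying the alternation, a contradiction.
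\end{proof}

Two $N$-subsets $I,J$ of $\{1,\dots,n\}$ are {\it weakly separated} \cite{LZ} if there are no $i,j,i',j'$ in cyclic order with $i,i'\in I\setminus J$ and $j,j'\in J\setminus I$. In a collection $\mathcal C$ of $N$-subsets, a {\it white clique} consists of all the members containing a given $(N-1)$-set. A {\it black clique} consists of all the members contained in a given $(N+1)$-set. We need the theorem on plabic tilings in \cite[\S\S9--11]{OPS}.

\begin{theorem}[Oh--Postnikov--Speyer]\label{T:OPS}
Let $0<N<n$ and $n\ge3$, and let $\mathcal C$ be a collection of pairwise weakly separated $N$-subsets of $\{1,\dots,n\}$ which is maximal under inclusion. Let $w_1,\dots,w_n$ be the corners of a convex polygon, in cyclic order, and put $w_I=\sum_{i\in I}w_i$. Then the polygons $\operatorname{conv}\{w_I:I\in\mathcal K\}$, where $\mathcal K$ runs over the white and black cliques with at least three members, form a polyhedral subdivision of $\operatorname{conv}\{w_I:|I|=N\}$. Its vertices are the points $w_I$, $I\in\mathcal C$.
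\end{theorem}

Our forms have repeated roots, so we pass to a limit.

\begin{theorem}\label{T:tri}
Every non-crossing set of monomials is contained in the vertex set of a simplicial complex $\Sigma$ with the following properties. Its vertices are monomials, each of its triangles is a white or a black triple, and in every chart $\pi$ realizes $\Sigma$ as a triangulation of $P$.
\end{theorem}

\begin{proof}
Let $n=N|T|$, and cut $\{1,\dots,n\}$ into consecutive blocks of size $N$, one for each point of $T$, in cyclic order. To a monomial $v$ assign the set consisting of the first $e_v(t)$ elements of the block of $t$, for each $t$. Monomials which do not cross give weakly separated sets. Extend these sets to a maximal collection $\mathcal C$. Each $I\in\mathcal C$ gives a monomial $\bar I$, by counting its elements in each block. No two of these cross, since a crossing would violate weak separation. Cut each clique polygon into triangles by diagonals, once and for all. Each resulting triangle has the shape $\{K\cup a,K\cup b,K\cup c\}$ or $\{L\setminus a,L\setminus b,L\setminus c\}$.

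Now fix a chart. Choose distinct reals $\tau_1,\dots,\tau_n$, in cyclic order on $\RP$, with $\tau_i$ near $t$ when $i$ is in the block of $t$. Apply Theorem \ref{T:OPS} with $w_i=(\tau_i,\tau_i^2)$, and let each $\tau_i$ tend to its point of $T$. Then $w_I\to\pi(\bar I)$, and the large polygon tends to $P$. If $a,b,c$ lie in three different blocks, the triangle tends to the image of a white or black triple, which has positive area. Otherwise its area tends to zero. The surviving triangles therefore have disjoint interiors and cover $P$. The corresponding list of triples does not depend on the chart.

No $\pi(\bar I)$ lies in the interior of a surviving triangle, since $w_I$ would do so just before the limit. By Lemma \ref{L:sep}, no $\pi(\bar I)$ is interior to an edge, and different monomials have different images. So the triangles meet face to face, and every $\bar I$ is a vertex.
\end{proof}

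Fix $\Sigma$ and a chart, and identify $\Sigma$ with its image. No edge is vertical. For triangles of $\Sigma$, write $\De\prec\De'$ if some vertical line meets both interiors, with $\De$ the lower. By convexity, $\De$ is then lower on every such line.

\begin{lemma}\label{L:acyc}
The relation $\prec$ has no cycles.
\end{lemma}

\begin{proof}
A shortest cycle has length at least three. Choose a triangle $\De_i$ in it whose rightmost point is furthest to the left. A vertical line just to the left of that point meets the interiors of $\De_{i-1},\De_i,\De_{i+1}$. Thus $\De_{i-1}\prec\De_{i+1}$, which gives a shorter cycle.
\end{proof}

The top side of $P$ joins its leftmost and rightmost corners. The vertices on it, which we call {\it top vertices}, have the shape $(x-t_1)^{N-i}(x-t_m)^i$, so they are linearly independent. The {\it middle} vertex of a triangle is the one whose first coordinate lies between those of the other two. It is below the opposite side in a white triangle, and above it in a black one.

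If $v$ is not a top vertex, then the points just above $v$ lie in the interior of a single triangle $\De_v$. This triangle has $v$ as its middle vertex, and so is white. Conversely, every white triangle is $\De_v$ for its middle vertex $v$. If $v=h\cdot(x-b)$ and the other vertices of $\De_v$ are $h\cdot(x-a)$ and $h\cdot(x-c)$, with $a<b<c$, then
\begin{equation}\label{E:three}
v=\frac{c-b}{c-a}\;h\cdot(x-a)+\frac{b-a}{c-a}\;h\cdot(x-c).
\end{equation}
Draw an arrow $v\to u$ to each of these two vertices, and let $\gamma_{vu}>0$ be the coefficient of $u$ in \eqref{E:three}.

If $v\to u$ and $u$ is not a top vertex, then $u$ is the leftmost or rightmost point of $\De_v$, while $\De_u$ extends to both sides of $u$ and contains the points just above it. Hence $\De_v\prec\De_u$. By Lemma \ref{L:acyc} there are no directed cycles, and every maximal directed path ends at a top vertex.

\section{Counting signs}

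We begin with two elementary lemmas.

\begin{lemma}\label{L:euler}
Suppose that a planar graph contains disjoint connected subgraphs $G_1,\dots,G_\rho$ and further vertices $\omega,a_1,\dots,a_s$, where $s\ge1$. If each $a_i$ is adjacent to $\omega$ and to two different $G_j$'s, then $s\le2\rho-2$.
\end{lemma}

\begin{proof}
Contract each $G_j$, and keep only the three stated edges at each $a_i$. This leaves a simple bipartite planar graph with $s+\rho+1$ vertices and $3s$ edges. By Euler's formula, $3s\le2(s+\rho+1)-4$.
\end{proof}

\begin{lemma}\label{L:span}
A set of monomials which is connected under adjacency, and has greatest common divisor $g$, spans $g\cdot H_{N-\deg g}(\rr^2)$.
\end{lemma}

\begin{proof}
Add the monomials one at a time, each adjacent to an earlier one. If the new monomial is divisible by the current $g$, nothing changes. If not, then $g$ loses one linear factor and the dimension of the span goes up by one.
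\end{proof}

Let $\la$ be a real function on the vertices of $\Sigma$, and call the vertices with $\la\neq0$ its {\it terms}. As there are no directed cycles, we may define $\mu$ recursively by
\begin{equation}\label{E:flow}
\mu(u)=\la(u)+\sum_{v\to u}\gamma_{vu}\,\mu(v).
\end{equation}
Let $\delta_u$ be the indicator function of $u$, and let $R_v=\delta_v-\sum_{v\to u}\gamma_{vu}\delta_u$ be the relation \eqref{E:three}. Then \eqref{E:flow} says that
\begin{equation}\label{E:dec}
\la=\sum_{v\text{ not top}}\mu(v)R_v+\sum_{u\text{ top}}\mu(u)\delta_u,
\end{equation}
and this expansion is unique. Call $u$ {\it live} if $\mu(u)\ne0$, and {\it dead} otherwise.

A {\it supply} for $\la$ is a partition of its terms into classes on each of which $\la$ has constant sign. We require that each class with more than one member consist of corners of $P$, and that no two such classes interlace. For each class, add a new vertex, its {\it source}, with an arrow to every member, and give the source the sign of the class. The sources of the classes with more than one member can be drawn below $P$, together with their arrows, without crossings. The other sources are pendant vertices, and never affect planarity.

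By \eqref{E:flow}, each live vertex receives an arrow from a source or a live vertex of its own sign. Choose one such arrow for each. If the supply has $\rho$ classes, then {\it the sources and the live vertices are partitioned into $\rho$ trees, each of constant sign.}

\begin{proof}[Proof of the bound in Theorem \ref{MT}(5)]
We may assume that the forms are honest and that $r\ge2$. Take $T$ to contain all their roots and to miss the arc, and choose a chart with $\infty$ in the arc. Apply Theorem \ref{T:tri}, and write the given combination as $p=\sum\la(u)u$, with one class for each term. By \eqref{E:dec},
\[
p=\sum_{i=0}^Nc_i\,(x-t_1)^{N-i}(x-t_m)^i,
\]
where the non-zero $c_i$ are the values of $\mu$ at the live top vertices, from left to right.

Suppose that $(c_i)$ has $s\ge1$ sign changes, and pick top vertices $u_0,\dots,u_s$, in order, with alternating signs. Above $P$, draw new vertices $a_i$ joined to $u_{i-1}$, to $u_i$ and to a common vertex $\omega$. Lemma \ref{L:euler}, applied to the trees, gives $s\le2r-2$. The coordinate $(x-t_m)/(x-t_1)$ is positive on the arc, so Descartes' rule of signs finishes the proof.
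\end{proof}

Now suppose that $\la\neq0$ is a {\it relation}, that is, $\sum\la(u)u=0$. The top vertices are independent, so they are all dead. Thus the relations of the white triangles form a basis for the space of all relations. Let $\Om$ be the union of the closed triangles $\De_v$ with $v$ live. These are the white triangles which occur when $\la$ is expanded in this basis, so {\it $\Om$ is a subcomplex of $\Sigma$ which does not depend on the chart.} Every term is a vertex of $\Om$, by \eqref{E:flow}.

Call a vertex of $\Om$ {\it exposed} if it can be joined to infinity by a path which, after its initial point, meets neither $\Om$ nor the arrows drawn below $P$. Let $A$ be the set of exposed dead vertices of $\Om$.

\begin{proposition}\label{P:count}
Suppose that the supply has $\rho$ classes.

(i) Every vertex of $\Om$ is a linear combination of members of $A$.

(ii) $|A|\le2\rho-2$.

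(iii) If $|A|\ge2$, and $A$ contains a term which is a class by itself, then $|A|\le2\rho-3$.
\end{proposition}

\begin{proof}
(i) Take a directed path from a vertex of $\Om$ to a top vertex, and let $a$ be its last vertex in $\Om$. Then $a$ is dead, since both arrows from a live vertex end in $\Om$. The rest of the path, continued upward from the top side, shows that $a$ is exposed. So every such path meets $A$. Now substitute \eqref{E:three} repeatedly, stopping at members of $A$.

(ii) Each $a\in A$ receives an arrow from a live vertex, and $\mu(a)=0$. So the right side of \eqref{E:flow} at $a$ has non-zero summands of both signs, and $a$ is adjacent to both a positive and a negative tree. Consider the plane graph formed by the edges of $\Om$ and the arrows below $P$. All of $A$ lies on the boundary of its outer face. We may therefore join all of $A$ to a new vertex $\omega$, and then add the pendant sources, without losing planarity. Apply Lemma \ref{L:euler}.

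(iii) Let $u\in A$ be such a term. Since $u$ is dead, the tree of its source consists of that source alone, and is adjacent only to $u$. Discard both. Lemma \ref{L:euler} now gives $|A|-1\le2(\rho-1)-2$.
\end{proof}

The hypothesis of (iii) can always be arranged by moving the point at infinity.

\begin{lemma}\label{L:chart}
If every class has one member, then there is a chart in which $A$ contains a term.
\end{lemma}

\begin{proof}
Start in any chart. By Lemma \ref{L:acyc}, some triangle $\De=\De_u$ of $\Om$ is minimal for $\prec$ among the triangles of $\Om$. The closed downward ray from $u$ meets no other triangle $\De'$ of $\Om$. Indeed, $u$ is strictly between the left and right ends of $\De$, so such a $\De'$ would be comparable with $\De$, and would have to lie below it.

Hence $u$ belongs to just one triangle of $\Om$, and \eqref{E:dec} shows that $u$ is a term. Also, $u$ is joined to the boundary of $P$ by a path which meets $\Om$ only at $u$. This is a property of the pair $(\Sigma,\Om)$, so $u$ is exposed in every chart.

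Write $\De=\{h\ell_a,h\ell_b,h\ell_c\}$ with $a<b<c$ and $u=h\ell_b$. Pass to a chart in which $\infty$ lies between $a$ and $b$. The middle vertex of $\De$ is now $h\ell_c$. So $u$ is not the middle vertex of any triangle of $\Om$, and is dead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(1) for split forms]
Let $T$ contain all the roots, and let $\Sigma$ be given by Theorem \ref{T:tri}. The identity $\sum p_j=0$ is a relation $\la$ with $r$ terms. Put each term in a class by itself, and use the chart of Lemma \ref{L:chart}.

By \eqref{E:dec}, the restriction of $\la$ to any connected component of $\Om$ is a non-zero relation. No proper subsum vanishes, so $\Om$ is connected. Its vertices have no common factor, so they span $H_N(\rr^2)$ by Lemma \ref{L:span}. Proposition \ref{P:count} now gives
\[
N+1\le|A|\le2r-3. \qedhere
\]
\end{proof}

\section{Finishing the proof}

A power of a definite quadratic is an integral of powers of linear forms. If $q(x)=(x-a)^2+b^2$ with $b>0$, then
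\begin{equation}\label{E:int}
\int_{-\infty}^\infty\frac{(x-t)^{2d}}{q(t)^{d+1}}\,dt=\kappa_d\,b^{-2d-1}q(x)^d,\qquad \kappa_d>0 .
\end{equation}
For $q=x^2+1$, put $t=\tan\theta$ and use rotational invariance; the general case follows by an affine change.

We need to know how often a combination of these weights can change sign. The next lemma is not new. Zero counts for such sums are obtained by Binyamini, Kiro, Logunov, Novikov and Zakharov \cite{BKLNZ}, and we follow their use of nodal domains; see also Duan \cite{Du}. We include the proof for completeness.

\begin{lemma}\label{L:nodal}
Let $q_j(t)=(t-a_j)^2+b_j^2$, $1\le j\le n$, be distinct, with $b_j>0$, and let $d\ge1$. If the $c_j$ are non-zero reals, then $W=\sum_jc_jq_j^{-d-1}$ changes sign at most $2n-2$ times on $\rr$.
\end{lemma}

\begin{proof}
For $z=t+iy$ in the upper half-plane, let $u_j(z)=(q_j(t)+y^2)/(2b_jy)$. This is the hyperbolic cosine of the hyperbolic distance from $z$ to $z_j=a_j+ib_j$. Let $Q_d$ be the Legendre function of the second kind. It satisfies $((u^2-1)Q_d')'=d(d+1)Q_d$, tends to $+\infty$ as $u\downarrow1$, and is asymptotic to $\kappa u^{-d-1}$ as $u\to\infty$, where $\kappa>0$. Put
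\[
U(z)=\sum_jc_j(2b_j)^{-d-1}Q_d(u_j(z)),
\]
with $U(z_j)=\pm\infty$ according to the sign of $c_j$. Away from the $z_j$, the hyperbolic Laplacian of $U$ is $d(d+1)U$. Also, $U$ tends to $0$ at the ideal boundary, and $y^{-d-1}U(t+iy)\to\kappa W(t)$ as $y\downarrow0$.

Every component of $\{U>0\}$ or of $\{U<0\}$ contains some $z_j$. Otherwise $U$ would have a positive maximum or a negative minimum in that component, contrary to the differential equation. So there are at most $n$ components.

Suppose that $W$ alternates in sign at $\xi_0<\dots<\xi_s$, with $s\ge1$. A short vertical segment above $\xi_i$ lies in a single component, whose sign is that of $W(\xi_i)$. Within each component, join these segments by polygonal paths. In the lower half-plane, draw a vertex joined to $\xi_{i-1}$, to $\xi_i$ and to a common vertex $\omega$, for each $i\ge1$. Lemma \ref{L:euler} gives $s\le2n-2$.
\end{proof}

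\begin{proof}[Proof of Theorem \ref{MT}(1) in general]
Suppose that exactly $n\ge1$ of the $p_j$ are multiples of powers of definite quadratics, so that $N=2d$. Choose a coordinate in which $\infty$ is not a root of any $p_j$. By \eqref{E:int}, the sum of these $n$ forms is
\[
\int_{-\infty}^\infty(x-t)^NW(t)\,dt,
\]
with $W$ as in Lemma \ref{L:nodal}. The summands of $W$ have different poles, so $W\ne0$.

Cut $\rr$ into finitely many open intervals, at least $N+1$ in number, which contain no zero of $W$ and no root of any $p_j$. The barycenter of a measure on a bounded subset of a finite-dimensional space lies in the convex hull of that subset. Apply this to the polynomials $(x-t)^N/(1+t^2)^d$. It shows that the integral over each interval is a non-empty finite combination of powers $(x-t)^N$, with $t$ in the interval and with coefficients of the sign of $W$. We call these powers {\it atoms}.

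An atom crosses no split form. So by Theorem \ref{T:tri}, our identity becomes a relation $\la$ on some $\Sigma$, whose terms are the atoms and the $r-n$ split forms. The atoms are corners of $P$.

From left to right, the atoms fall into at most $2n-1$ runs of constant sign, by Lemma \ref{L:nodal}. Put all the odd-numbered runs into one class, and make each even-numbered run a class of its own. This gives at most $n$ classes, no two of which interlace. With one more class for each split form, we have a supply with $\rho\le r$.

There are at least $N+1$ atoms, so they span $H_N(\rr^2)$ by Theorem \ref{T:lin}. Proposition \ref{P:count}(i),(ii) gives $N+1\le|A|\le2r-2$. Since $N$ is even, $N\le2r-4$.
\end{proof}

\begin{proof}[Proof of the rest of Theorem \ref{MT}]
\

(2) Consider the identity
\[
(y+x)^N-(y-x)^N=2\sum_{i\text{ odd}}\binom Nix^iy^{N-i}.
\]
It has $\lceil N/2\rceil+2$ terms, which are honest, non-crossing and without a common factor. The monomials on the right are independent and omit $y^N$. So a vanishing subsum contains both terms on the left, and hence all the terms.

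(3) Pass to a minimal dependent subset of $\F^d$, of size $r$, and divide the corresponding forms by their greatest common divisor. If one of them is a power of a definite quadratic, this divisor is $1$, by honesty. In any case we obtain an honest non-crossing set, of some degree $k'\ge1$, with no common factor. If $k'=1$, then $r\ge d+2$ by Theorem \ref{T:lin}. If $k'\ge2$, then (1) gives $2d\le k'd\le2r-4$, and again $r\ge d+2$. For sharpness, take $f_j=x^{k-1}(x-jy)$, $1\le j\le d+2$.

(4) A non-zero real binary quadratic is split or definite. The resultant of two such forms is negative exactly when both have two real roots and these strictly interlace, that is, when the forms cross. So the first statement follows from (3).

For the second, choose real vectors $u,v$ with $q_i(u)q_j(v)\ne q_i(v)q_j(u)$ for all $i\ne j$; a general pair will do. The binary forms $q_j(xu+yv)$ are then honest, and each is definite or a square. They are therefore non-crossing.

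(5) Only sharpness remains. For $d\ge r-1$, the forms $(x^2-jy^2)^d$, $1\le j\le r$, are non-crossing and independent. With $y=1$, some non-zero combination of them vanishes at $r-1$ given values of $x^2$ in $(0,1)$. It has $2r-2$ zeros in $(-1,1)$.
\end{proof}

\section{Final remarks}

\subsection{Sources of the method}

Weak separation was introduced by Leclerc and Zelevinsky \cite{LZ} in the study of quantum minors. Their purity conjecture, which lies behind Theorem \ref{T:OPS}, was proved in \cite{DKK} and in \cite{OPS}. Planar networks of convex relations such as \eqref{E:three} appear in the T-graphs of Kenyon and Sheffield \cite{KS}. Vectors and relations attached to plabic graphs are studied in \cite{AGPR}.

When $|T|=3$, our complex is the triangular array of monomials in three variables. Counting signs on that array is the method of \cite{DKR} and \cite{LP}. What we have added is the observation that weak separation supplies such an array for any number of roots, and the count of exposed dead vertices.

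\subsection{Short identities and unique representations}

The proof of (3) gives more when common factors are excluded.

\begin{corollary}
Suppose that $\F\subset H_k(\rr^2)$ is honest and non-crossing, with no common factor, and that $\F^d$ is a minimal dependent set. Then $|\F|\ge kd/2+2$. For even $k$, this is best possible for every $d$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{MT}(1) with $N=kd$. Equality holds for the forms $(x^2-jy^2)^{k/2}$, $1\le j\le kd/2+2$, by Theorem \ref{T:lin}.
\end{proof}

Subtracting two representations and applying Theorem \ref{MT}(4) gives a uniqueness theorem.

\begin{corollary}
Suppose that $p=\sum_{j=1}^m\la_jq_j^d$, where the $q_j$ are an honest set of positive semidefinite quadratic forms in any number of variables, and $\la_j\ne0$. If $2m\le d+1$, then, apart from the order of the summands $\la_jq_j^d$, this is the only such representation of $p$ with at most $m$ summands.
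\end{corollary}

Such sums are the moment forms of mixtures of centered Gaussians. Uniqueness for general $q_j$, in a much larger range, is proved in \cite{BCMO}. The corollary holds for {\it all} $q_j$. Its range cannot be enlarged, since any $d+2$ of the forms $(x^2+jy^2)^d$ are dependent.

\subsection{Open questions}

A M\"obius transformation carries Theorem \ref{MT}(3) to complex forms whose roots lie on any one circle and do not cross there. Beyond this, we have nothing new to say about $\Phi_k(d)$ over $\cc$. Our method depends on signs, and it loses planarity as soon as two forms cross.

For real quadratics, crossing is now the only source of identities with fewer than $d+2$ terms. In \eqref{E:real}, every two of the split forms cross, and yet the threshold falls only by a factor of two. We suspect that it can fall no further.

\begin{conjecture}
If $\F$ is an honest set of $r$ real binary quadratic forms and $\F^d$ is linearly dependent, then $d\le2r-4$.
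\end{conjecture}

\end{document}
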